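\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ac}{\overline{\mathrm{ac}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Lipschitz and $C^m$ selections of definable $p$-adic relations}
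\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a semi-algebraic or subanalytic relation $S\subset\Qp^n\times\Qp^s$ that has a $\lambda$-Lipschitz selection has a definable $\lambda$-Lipschitz selection, and that one that has a $C^m$ selection has a definable $C^m$ selection. The fibers of $S$ need not be affine, convex or closed, and both results are uniform in families. As a special case, this solves the definable Whitney extension problem over $\Qp$ in every dimension, without loss of differentiability.
\end{abstract}

\section{Introduction}

Kirszbraun's theorem of 1934 extends Lipschitz maps between Euclidean spaces without increasing the Lipschitz constant (see \cite{Kir}). A non-Archimedean counterpart was found by Bhaskaran in 1983, and a definable real version by Aschenbrenner and Fischer (see \cite{AF}). Aschenbrenner then asked for a version that is both non-Archimedean and definable. Over $p$-adic fields, Kuijpers gave one for families of functions in one variable (see \cite{Kui}), and Cluckers and Martin for any number of variables (see \cite{CM}). Nowak treated Hensel minimal fields of equicharacteristic zero, with a larger constant (see \cite{Now}).

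These results are instances of a wider question. A \emph{selection} of a relation $S$ is a function $F$ with $(x,F(x))\in S$ for all $x$. If a definable relation has a selection of a given regularity, does it have a definable selection of the same regularity? When $S$ prescribes the values of $F$ on a subset and the regularity is $C^m$, this is the definable Whitney extension problem of Bierstone and Milman. When $S$ is given by linear equations $A(x)F(x)=b(x)$, it is a problem of Fefferman and Koll\'ar (see \cite{FK}). Over $\R$, such linear problems were solved for $m=1$ in \cite{AT}, in the plane in \cite{FL}, on curves in \cite{BC}, and with a loss of differentiability in \cite{BCM}. Lipschitz selections of relations with affine fibers are treated in \cite{PR}. Over $\Qp$, Thamrongthanyalak obtained continuous semi-algebraic selections of lower semicontinuous relations with closed fibers, and applied them to linear equations (see \cite{Tha}).

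Here we answer the question over $p$-adic fields, for Lipschitz and $C^m$ selections of \emph{arbitrary} semi-algebraic or subanalytic relations. A $\lambda$-Lipschitz selection can always be replaced by a definable one with the same $\lambda$, and a $C^m$ selection by a definable one with the same $m$. In a definable family, the members that have such a selection form a definable set (see Theorem \ref{thm:main}). The Lipschitz statement is false over $\R$. Indeed, a $\pi$-Lipschitz map from $[0,1]$ to the unit circle that joins two antipodal points must have constant speed, so it is not semi-algebraic.

We deduce that every $C^m$ solution of a definable system of equations and inequalities on $\Z_p^n$ is a $C^m$ limit of definable solutions, and that $C^m$-equivalent definable functions are definably $C^m$-equivalent. We also show that infinite games with a definable $p$-adic winning condition have definable winning strategies, and that the existence of a selection is decidable in the semi-algebraic case.

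The proof is by induction on the number of variables. Around any point, we solve the problem on parallel hyperplanes, and show that these solutions fit together on all but a bounded number of balls. A counting argument in the tree of balls then shows that boundedly many such points suffice. Some ingredients have precedents. Solving on parallel slices by definable choice is used in \cite{FL,BC}. Testing an estimate along a definable curve of worst points is familiar from parametrization theorems such as that of \cite{PW}. Patching by nearest points is in the spirit of the gluing lemma of \cite{Kui}. We do not use the extension theorems of \cite{Kui,CM}.

\section{Preliminary definitions and facts}

Throughout, $K$ is a finite extension of $\Qp$, with valuation ring $\OO$, uniformizer $\varpi$ and residue field of size $q$. We put $\abs{t}=q^{-\ord t}$ and use the maximum norm on $K^n$. For $t\neq0$, let $\ac_j(t)$ be the class of $t\varpi^{-\ord t}$ in $\OO/\varpi^j\OO$. Radii and positive real constants are taken in $q^\Z$. This is no restriction, and it allows us to use them as parameters in formulas, represented by elements of $K$ of that norm.

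A \emph{ball} is a set $B=B(x,r)=\{y\mid\abs{y-x}\le r\}$, and we write $r(B)=r$. It is a \emph{child} of its \emph{parent} $B^+=B(x,qr)$. We say that $B$ is \emph{adjacent} to a point $z$ if $z\in B^+\setminus B$. The balls adjacent to $z$ partition $K^n\setminus\{z\}$. An \emph{annulus} is a set $\{t\in K\mid\ord t=k\}$ with $k\in\Z$.

\begin{definition}
Let $S\subset K^n\times K^s$ and $X\subset K^n$. A \emph{selection of $S$ on $X$} is a function $F:X\to K^s$ with $(x,F(x))\in S$ for all $x\in X$. If $X$ is not mentioned, it is $K^n$, or $\OO^n$ when $S$ is given as a subset of $\OO^n\times K^s$.
\end{definition}

We fix either the semi-algebraic or the subanalytic structure on $K$, and \emph{definable} refers to this structure, with parameters. A \emph{definable family} of sets or functions is the family of fibers of one definable set or function. Something \emph{depends definably} on a member of the family if it depends definably on its parameter. We use the following standard facts (see \cite{vdD,DvdD}).
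\begin{enumerate}
\item[(D1)] Definable Skolem functions exist: in the nonempty members of a definable family one can choose points, depending definably on the parameter.
\item[(D2)] An infinite definable subset of $K$ contains a ball. The finite members of a definable family have bounded cardinality.
\item[(D3)] If a ball of $K$ is a countable union of definable sets, then one of these contains a ball. (This follows from (D2), as balls are uncountable.)
\end{enumerate}
The only other fact about definable sets that the main proof needs concerns functions of one variable.

\begin{theorem}\label{thm:prep}
Let $\cF$ be a definable family of functions $h:K\to K$, and let $m\geq0$. There are $\theta<1$ and finite sets $C_h\subset K$, depending definably on $h$, with the following property. Call a ball $D\subset K$ \emph{regular} for $h$ if $r(D)\le\theta\abs{t-z}$ for all $t\in D$ and $z\in C_h$. On such a ball, $h$ is $m+1$ times differentiable, and for $t,u\in D$ one has
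\begin{align}
\abs{h^{(j)}(u)-h^{(j)}(t)}&=\abs{h^{(j+1)}(t)}\,\abs{u-t}\qquad(0\le j\le m),\label{eq:jac}\\
\Bigl|h(u)-\sum_{j\le m}\frac{h^{(j)}(t)}{j!}(u-t)^j\Bigr|&\le\theta^{-1}\abs{h^{(m+1)}(t)}\,\abs{u-t}^{m+1}.\label{eq:taylor}
\end{align}
\end{theorem}

Here \eqref{eq:jac} is the Jacobian property of \cite[Theorem 3.3]{CH}, applied to $h$ and its derivatives. Inequality \eqref{eq:taylor} is the Taylor approximation theorem of \cite[Section 3.1]{CHRV}, which holds in families by compactness. It applies because our structures are $1$-h-minimal (see \cite[Section 6]{CHR}).

\begin{lemma}\label{lem:bounded}
In Theorem \ref{thm:prep}, suppose that $\abs h\le M$ for all $h\in\cF$.
\begin{enumerate}
\item On a regular ball $D$ one has $\abs{h^{(j)}}\le M\,r(D)^{-j}$ for $j\le m+1$.
\item For every $\varepsilon$ there is an $N$ such that, for each $h\in\cF$ and all $t\in K^\times$ outside some $N$ annuli, the ball $B(t,\theta\abs t)$ is regular and $\abs{th'(t)}\le\varepsilon$.
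\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from \eqref{eq:jac} by induction on $j$. For part 2, discard the annuli that meet $C_h$. For the remaining $t$, the ball $B(t,\theta\abs t)$ is regular. Suppose that $t_1,\dots,t_k$ lie in distinct remaining annuli and that $\abs{t_ih'(t_i)}>\varepsilon$. On $B(t_i,\theta\abs{t_i})$, the function $h$ multiplies distances by $\abs{h'(t_i)}$. An isometry of a compact metric space into itself is onto, so the image of this ball is a ball of radius greater than $\theta\varepsilon$, contained in $B(0,M)$. The sets $\{t\mid h(t)=z,\ h'(t)\text{ exists and is nonzero}\}$ are discrete, so by (D2) their cardinalities are bounded by some $N_0$ independent of $h$ and $z$. Comparing Haar measures gives $k\theta\varepsilon\le N_0M$.
\end{proof}

We now turn to functions that need not be definable. Following Campanato, we measure their smoothness by local polynomial approximation. Fix an integer $m\geq0$.

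\begin{definition}
Let $X\subset K^n$ be open, let $F:X\to K^s$, and let $B\subset X$ be a ball. Let $E_d(F,B)$ be the infimum of $\sup_B\abs{F-P}$ over all polynomial maps $P$ of degree at most $d$, where $P=0$ if $d=-1$. Put
\[
[F]_{X}=\sup_{B'\subset X}\frac{E_{m-1}(F,B')}{r(B')^m},\qquad
\mu(F,B)=\sup_{B'\subset B}\frac{E_m(F,B')}{r(B')^m},
\]
where $B'$ runs over balls. We say that $F$ is $C^m$ \emph{at} $x$ if $\mu(F,B(x,r))\to0$ as $r\to0$, and that $F$ is $C^m$ if this holds at every point. Finally, put
\[
\sigma_B(F)=\max\Bigl\{[F]_B,\ \frac{\sup_B\abs F}{r(B^+)^m}\Bigr\},
\qquad
\norm F=\max\bigl\{[F]_{\OO^n},\ \sup\abs F\bigr\}\quad\text{if }X=\OO^n.
\]
\end{definition}

We write $[F]$ for $[F]_X$. These quantities satisfy the ultrametric inequality, bounds on them are first-order conditions on $F$, and $\mu(F,B)\le[F]_B$. If $m=1$ and $X$ is a ball or $K^n$, then $[F]$ is exactly the least Lipschitz constant of $F$. For larger $m$, it is a $C^{m-1,1}$ seminorm. If $F$ is $C^m$ on a ball $B$, then by compactness $F$ is bounded, $\mu(F,B)$ is finite, and $\mu(F,B')\to0$ uniformly as $r(B')\to0$ with $B'\subset B$.

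\begin{lemma}\label{lem:jets}
There is a constant $\kappa\ge1$, depending only on $K$, $m$ and $n$, such that the following holds. Let $1\le e\le n$, let $X$ be $K^e$ or $\OO^e$, let $F:X\to K^s$ and let $x\in X$. Let $B$ run over the balls with $x\in B\subset X$.
\begin{enumerate}
\item If $[F]<\infty$, there is a unique polynomial map $T_x$ of degree $<m$ with $\sup_B\abs{F-T_x}\le\kappa[F]\,r(B)^m$ for all $B$.
\item If $F$ is $C^m$, there is a unique polynomial map $J_x$ of degree $\le m$ with $\sup_B\abs{F-J_x}\le\kappa\,\mu(F,B)\,r(B)^m$ for all $B$. Moreover, $[F-J_x]_B\le\kappa\,\mu(F,B)$. In particular, $[F]_B<\infty$.
\item If $X=\OO^e$, the coefficients of $T_x$ and $J_x$, in powers of $y-x$, have norm at most $\kappa\norm F$.
\end{enumerate}
\end{lemma}

\begin{proof}
By equivalence of norms and scaling, there is a $\kappa_0\geq 1$ such that every $Q=\sum_{\abs\alpha\le m}Q_\alpha(y-x)^\alpha$ satisfies
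\begin{equation}\label{eq:norms}
\abs{Q_\alpha}\,r(B)^{\abs\alpha}\le\kappa_0\sup_B\abs Q.
\end{equation}
This gives uniqueness. Let $d=m-1$ in part 1 and $d=m$ in part 2. Put $B_k=B(x,q^{-k})$ and $\nu_k=\sup_{j\ge k}q^{jm}E_d(F,B_j)$, and let $P_k$ attain $E_d(F,B_k)$. By \eqref{eq:norms} on $B_{k+1}$, the $\alpha$-th coefficient of $P_{k+1}-P_k$ has norm at most $\kappa_0q^m\nu_kq^{-k(m-\abs\alpha)}$. For $\abs\alpha\le d$, this bound decreases to $0$. So the $P_k$ converge to a polynomial $P$ with $\sup_{B_k}\abs{F-P}\le\kappa_0q^m\nu_kq^{-km}$. This is $T_x$, respectively $J_x$.

In part 2, let $y\in B'\subset B$. Applying \eqref{eq:norms} on $B$ shows that the coefficients of degree $m$ of $J_y-J_x$ have norm at most $\kappa_0^2q^m\mu(F,B)$. Writing $F-J_x=(F-J_y)+(J_y-J_x)$, we get $E_{m-1}(F-J_x,B')\le\kappa_0^2q^m\mu(F,B)\,r(B')^m$. Part 3 follows from \eqref{eq:norms} with $B=\OO^e$. So $\kappa=\kappa_0^2q^m$ works.
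\end{proof}

The space $\OO^0$ is a point. On it, we let every $F$ be $C^m$, with $\norm F=\abs F$ and $T_x=J_x=F$.

\begin{remark}
Our $C^m$ functions are the usual ones, defined by divided differences (see \cite{Sch,Gl1}). One inclusion is Taylor's formula. For the other, let $P_B$ attain $E_m(F,B)$. On a ball, $F$ is a polynomial plus the sum of the functions $(P_B-P_{B^+})\mathbf 1_B$ over all proper subballs $B$. These terms have supremum $o(r(B)^m)$, so by scaling their divided differences of order at most $m$ tend to $0$ uniformly. The series therefore converges in the usual $C^m$ topology. In particular, products and compositions of $C^m$ maps are $C^m$.
\end{remark}

\section{Existence of definable selections}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X\subset K^n$ and $S\subset K^n\times K^s$ be definable.
\begin{enumerate}
\item If $S$ has a $\lambda$-Lipschitz selection on $X$, then it has a definable $\lambda$-Lipschitz selection on $X$.
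\item If $X$ is open and $S$ has a $C^m$ selection on $X$, then it has a definable $C^m$ selection on $X$.
\end{enumerate}
If $X$, $S$ and $\lambda$ vary in a definable family, then in both cases the set of parameters for which such a selection exists is definable, and the selection can be chosen to depend definably on the parameter.
\end{theorem}

We derive it from a quantitative statement, which also covers $C^{m-1,1}$ selections.

\begin{theorem}\label{thm:uniform}
Let $\cS$ be a definable family of subsets of $K^n\times K^s$. There are a definable family $\cG$ of functions $K^n\to K^s$ and a constant $c\ge1$ with the following property. If $S\in\cS$ has a selection $F$ with $[F]\le\lambda$, then it has a selection $G\in\cG$ with $[G]\le c\lambda$, which is $C^m$ if $F$ is. If $m=1$, one can take $c=1$.
\end{theorem}

\begin{remark}\label{rem:cases}
Enlarging $\cS$ and $\cG$ by rescaling $K^s$, we may assume $\lambda=1$. Since a union of two definable families is a definable family, we may also treat two cases separately. In the \emph{plain case}, nothing is assumed or claimed about being $C^m$. In the \emph{smooth case}, $F$ and $G$ are $C^m$. For $m=0$ the plain case is just (D1), so in the plain case we assume $m\ge1$.
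\end{remark}

\begin{remark}\label{rem:local}
Theorem \ref{thm:uniform} implies its \emph{local form}, in which $K^n$ is replaced by $\OO^n$ and $[\,\cdot\,]$ by $\norm\cdot$. To see this, extend $F$ by zero and apply the theorem to the family of sets $\{(x,z)\mid\abs z\le\lambda,\text{ and }(x,z)\in S\text{ if }x\in\OO^n\}$. The local form is trivial for $n=0$.
\end{remark}

We begin with a gluing lemma and a counting lemma for balls (Lemmas \ref{lem:glue} and \ref{lem:cover}). Next we show that a definable function that is regular on parallel slices is regular across almost all of them (Lemmas \ref{lem:cone} and \ref{lem:smooth}). This gives a selection away from boundedly many balls (Proposition \ref{prop:center}), first with some constant and then, for $m=1$, with constant $1$. The two theorems follow.

\begin{lemma}[Gluing]\label{lem:glue}
Let $X$ be $K^n$ or a ball, and let $\cP$ be a set of pairwise disjoint balls in $X$. If $R:X\to K^s$ vanishes outside their union and $\sigma_B(R)\le c$ for all $B\in\cP$, then $[R]_X\le c$.
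\end{lemma}

\begin{proof}
Let $B'\subset X$ be a ball. If $B'$ lies in some $B\in\cP$, then $E_{m-1}(R,B')\le c\,r(B')^m$ by hypothesis. Otherwise $B^+\subset B'$ for every $B\in\cP$ that meets $B'$, and so even $\sup_{B'}\abs R\le c\,r(B')^m$.
\end{proof}

For a nonempty finite ordered set $Z\subset K^n$, let $z(y)$ be the first of the points of $Z$ nearest to $y$.

\begin{lemma}[Counting]\label{lem:cover}
For every $x\in K^n$, let $\cV_x$ be a set of balls that contains all but at most $N$ of the balls adjacent to $x$. Then there are a nonempty ordered set $Z\subset K^n$ with $\#Z\le2^N$ and a set $\cP$ of pairwise disjoint balls covering $K^n\setminus Z$, such that:
\begin{enumerate}
\item every $B\in\cP$ belongs to $\cV_x$ for some $x\in K^n$;
\item for all but at most $(N+1)2^N$ balls $B\in\cP$, the function $z(\cdot)$ has a constant value $z_B$ on $B$, and $B\in\cV_{z_B}$.
\end{enumerate}
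\end{lemma}

\begin{proof}
Call a ball \emph{good} if it belongs to some $\cV_x$. Choose a ball $B_0\ni0$ so large that all balls adjacent to $0$ and disjoint from $B_0$ are good. Let $\cT$ consist of $B_0$ and of the balls $B\subsetneq B_0$ for which no ball $B'$ with $B\subset B'\subsetneq B_0$ is good. This is a tree with root $B_0$.

Consider a maximal chain in $\cT$, finite or infinite, and a point $x$ in its intersection. Let $d_0,d_1,\dots$ be the numbers of children in $\cT$ of its nonterminal members. Those children that are not on the chain are adjacent to $x$ and are not good. Hence $\sum_i(d_i-1)\le N$, and so $\prod_id_i\le2^N$. A walk down from the root that picks each child in $\cT$ with equal probability therefore follows any given maximal chain with probability at least $2^{-N}$. So there are at most $2^N$ maximal chains. Let $Z$ consist of one point from the intersection of each of them.

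Let $\cP$ consist of the balls adjacent to $0$ and disjoint from $B_0$, together with the children of members of $\cT$ that are not in $\cT$. These balls are good and pairwise disjoint. A point that they do not cover is the intersection of an infinite chain in $\cT$, so it lies in $Z$. For $B\in\cP$, the parent $B^+$ belongs to $\cT$ or contains $B_0$, so it meets $Z$. If $B$ itself does not meet $Z$, then $z(\cdot)$ is constant on $B$, equal to the first point $z_B$ of $Z\cap B^+$, and $B$ is adjacent to $z_B$. At most $2^N$ balls of $\cP$ meet $Z$, and at most $N2^N$ of the others fail to lie in $\cV_{z_B}$.
\end{proof}

Let $V=\{(t,tw)\mid t\in K^\times,\ w\in\OO^{n-1}\}$. Every ball of $K^n$ adjacent to $0$ is contained in $V$ or disjoint from it, and is contained in $V$ after a permutation of the coordinates. For $H:K^\times\times\OO^{n-1}\to K^s$, we write $H_t=H(t,\cdot)$ and define
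\[
\widehat H:V\to K^s:(t,tw)\mapsto t^mH(t,w).
\]

\begin{lemma}\label{lem:cone}
Let $\cH$ be a definable family of functions $H:K^\times\times\OO^{n-1}\to K^s$ with $\norm{H_t}\le1$ for all $t$. There are $\delta<1$, $c\geq1$ and $N$ such that, for each $H\in\cH$, all $t$ outside some $N$ annuli and all $w\in\OO^{n-1}$,
\[
[\widehat H]_{B((t,tw),\,\delta\abs t)}\le c.
\]
If $m=1$, one can take $c=1$. Moreover, $\sigma_B(\widehat H)\le\max\{c,\delta^{-m}\}$ for all but at most $Nq^n$ of the balls $B\subset V$ adjacent to $0$.
\end{lemma}

\begin{proof}
The last assertion follows from the first and from $\abs{\widehat H(t,tw)}\le\abs t^m$. The first is trivial for $m=0$, so let $m\ge1$.

For the moment, treat $\delta<1$ and $c$ as parameters. Call $t\in K^\times$ \emph{bad} if there are $w\in\OO^{n-1}$ and $r\le\delta$ with
\begin{equation}\label{eq:bad}
E_{m-1}\bigl(\widehat H,B((t,tw),r\abs t)\bigr)>c\,(r\abs t)^m.
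\end{equation}
By (D1), choose such a point $w=w(t)$ for every bad $t$, and put $w(t)=0$ for other $t$. Let $\sum_{\abs\alpha<m}h_\alpha(t)(w-w(t))^\alpha$ be the polynomial $T_{w(t)}$ of $H_t$. The coordinates of $w(\cdot)$ and of the $h_\alpha$, extended by zero at $t=0$, are bounded by $\kappa$. As $H$, $\delta$ and $c$ vary, they form a single definable family. Apply Lemma \ref{lem:bounded} to it with $\varepsilon=1$. The resulting $\theta$ and the bound on the number of exceptional annuli \emph{do not depend on $\delta$ and $c$}. We may therefore take $\delta=\theta$.

Let $t$ lie outside the annuli that are exceptional for one of the coordinate functions attached to $(H,\delta,c)$. Let $w=w(t)$ and $r\le\delta$. The points of the ball in \eqref{eq:bad} are $(t',t'w')$, where
\[
t'=t(1+a),\qquad w'=\frac{w+b}{1+a},\qquad\abs a,\abs b\le r.
\]
For each coordinate function $h$, \eqref{eq:jac} gives $\abs{h(t')-h(t)}\le r$. Since also $\abs{w'-w}\le r$, we have $\abs{w'-w(t')}\le r$. Lemma \ref{lem:jets}, applied to $H_{t'}$, yields
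\begin{equation}\label{eq:expand}
t^{-m}\widehat H(t',t'w')=(1+a)^m\sum_{\abs\alpha<m}h_\alpha(t')\bigl(w'-w(t')\bigr)^\alpha+O(r^m).
\end{equation}
Here and below, the implied constants depend only on $K$, $m$, $n$ and $\theta$. We have $\abs{t^jh^{(j)}(t)}\le\kappa\theta^{-j}$ for $j\le m+1$. So by \eqref{eq:taylor}, each $h(t')$ is a polynomial in $(a,b)$ of degree $<m$ with coefficients $O(1)$, up to an error $O(r^m)$. The same holds for $1+a$ and for $w'$, and this property is preserved by sums and products. Hence it holds for \eqref{eq:expand}.

Thus the left side of \eqref{eq:bad}, for $w=w(t)$ and any $r\le\delta$, is at most $c_1(r\abs t)^m$, where $c_1\geq1$ does not depend on $c$. If $m=1$, then $h_0(t')=H(t',w(t'))$, and
\[
\abs{(1+a)H(t',w')-h_0(t)}\le\max\{\abs a,\ \abs{w'-w(t')},\ \abs{h_0(t')-h_0(t)}\}\le r,
\]
so $c_1=1$ works. Now take $c=c_1$. By the choice of $w(t)$, no $t$ outside the exceptional annuli is bad, which proves the lemma.
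\end{proof}

\begin{lemma}\label{lem:smooth}
Let $H:K^\times\times\OO^{n-1}\to K^s$ be definable, and suppose that every $H_t$ is $C^m$. Then for all but finitely many $t$, the function $H$ is $C^m$ at every point of $\{t\}\times\OO^{n-1}$. In a definable family, the number of exceptions is bounded.
\end{lemma}

\begin{proof}
The set of exceptions is definable, uniformly in families. By (D2), it suffices to derive a contradiction from the assumption that it contains a ball $D$. Shrinking $D$ by (D3), we may assume that $r(D)\le1$, that $\norm{H_t}$ is bounded on $D$, and that one $\varepsilon$ witnesses the failure of the $C^m$ condition for all $t\in D$. Then:
\begin{itemize}
\item[$(*)$] for every ball $D'\subset D$, there are arbitrarily small balls $B\subset D'\times\OO^{n-1}$ with $E_m(H,B)>\varepsilon\,r(B)^m$.
\end{itemize}
For $t\in D$ and $0<\abs\rho\le r(D)$, choose definably a point $w=w_\rho(t)$ with $E_m(H,B((t,w),\abs\rho))>\varepsilon\abs\rho^m$ if there is one, and put $w_\rho(t)=0$ otherwise. Let $h_{\alpha,\rho}(t)$ be the coefficients of the polynomial $J_{w_\rho(t)}$ of $H_t$. The coordinates of the $w_\rho$ and $h_{\alpha,\rho}$, extended by zero, form a uniformly bounded definable family. Apply Theorem \ref{thm:prep}, and let $C_\rho$ be the union of the finite sets belonging to the parameter $\rho$.

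If the set $R_t=\{\rho\mid t\in C_\rho\}$ is infinite, it contains a ball. There are countably many balls, and each lies in $R_t$ for only finitely many $t$. So $R_t$ is finite for all but countably many $t$. By (D3), some ball $D_1\subset D$ is disjoint from $C_\rho$ for all small enough $\rho$. A ball $D_2\subset D_1$ of radius $\theta\,r(D_1)$ is then regular for all our functions with $\rho$ small. By Lemma \ref{lem:bounded}, their derivatives of order at most $m+1$ are bounded on $D_2$ by some $A\ge1$ independent of $\rho$. By (D3) again, there are a ball $D_3\subset D_2$ and a radius $r_0\le1$ such that $\mu(H_t,W)\le\varepsilon/(\kappa A^m)$ for all $t\in D_3$ and all balls $W\subset\OO^{n-1}$ of radius at most $r_0$.

Let $t\in D_3$, let $r=\abs\rho$ be small, and let $(t',w')\in B=B((t,w_\rho(t)),r)$. Then $\abs{w'-w_\rho(t')}\le Ar\le r_0$, so by Lemma \ref{lem:jets},
\[
\Bigl|H(t',w')-\sum_{\abs\alpha\le m}h_{\alpha,\rho}(t')\bigl(w'-w_\rho(t')\bigr)^\alpha\Bigr|\le\varepsilon r^m.
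\]
By \eqref{eq:taylor}, the sum is a polynomial of degree at most $m$ in $(t'-t,w'-w_\rho(t))$, up to an error $O(r^{m+1})$ that is uniform in $t$ and $\rho$. Hence $E_m(H,B)\le\varepsilon r^m$ for all $t\in D_3$ once $r$ is small enough. By the choice of $w_\rho(t)$, this contradicts $(*)$.
\end{proof}

Note that $\widehat H$ is $C^m$ above every annulus that contains no exceptional $t$.

\begin{proposition}\label{prop:center}
Assume the local form of Theorem \ref{thm:uniform} in dimension $n-1$, and let $\cS$ be a definable family of subsets of $K^n\times K^s$. There are a definable family $\cG_0$ of functions $K^n\to K^s$ and constants $N$ and $c\geq1$, with $c=1$ if $m=1$, such that the following holds. Let $F$ be a selection of $S\in\cS$ with $[F]\le1$, and let $x\in K^n$. Then there is a $G_x\in\cG_0$ with $G_x(x)=F(x)$ such that, for all but at most $N$ balls $B$ adjacent to $x$,
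\begin{equation}\label{eq:valid}
G_x\text{ is a selection of $S$ on $B$, and }\ \sigma_B(G_x-F)\le c.
\end{equation}
In the smooth case, $G_x$ is $C^m$ on $K^n$.
\end{proposition}

\begin{proof}
Let $P=T_x$ in the plain case and $P=J_x$ in the smooth case. The sets $\{(y-x,z-P(y))\mid(y,z)\in S\}$ lie in one definable family, whose parameters include $x$ and the coefficients of $P$. So we may replace $F$ by $F-P$ and assume $x=0$. By Lemma \ref{lem:jets}, we then have $F(0)=0$ and
\begin{equation}\label{eq:flat}
\max\Bigl\{[F]_{B(0,r)},\ r^{-m}\sup_{B(0,r)}\abs F\Bigr\}\le\kappa_1\qquad\text{for all }r,
\end{equation}
with $\kappa_1=\kappa$. If $m=1$, then $P$ is $1$-Lipschitz and we take $\kappa_1=1$. In the smooth case, the left side of \eqref{eq:flat} tends to $0$ with $r$. In particular, $\sigma_B(F)\le\kappa_1$ for all balls $B$ adjacent to $0$.

Call a function \emph{admissible} on $B$ if it is a selection of $S$ on $B$ and, in the smooth case, is $C^m$ on $B$. We shall construct a fixed finite number of functions, called \emph{candidates}, that depend definably on $S$ and have the following properties.
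\begin{enumerate}
\item[(i)] For all but boundedly many balls $B$ adjacent to $0$, some candidate $\Phi$ is admissible on $B$ with $\sigma_B(\Phi)\le c$. Here $c\ge\kappa_1$ depends only on the family, and $c=1$ if $m=1$.
\item[(ii)] In the smooth case, for every $\varepsilon$ and all small enough balls $B$ adjacent to $0$, some candidate $\Phi$ is admissible on $B$ with $\sigma_B(\Phi)\le\varepsilon$.
\end{enumerate}
This suffices. On each ball $B$ adjacent to $0$, let $G_0$ be the first admissible candidate with the least value of $\sigma_B$, or zero if no candidate is admissible. Put $G_0(0)=0$. Then $G_0$ depends definably on $S$, and (i) gives \eqref{eq:valid}. In the smooth case, (ii) and Lemma \ref{lem:glue} give $[G_0]_{B(0,r)}\to0$ as $r\to0$, so $G_0$ is $C^m$ at $0$ as well as elsewhere.

By symmetry, we need only construct candidates for the balls $B\subset V$, and we extend them by zero outside $V$. For $t\in K^\times$ and $w\in\OO^{n-1}$, put
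\[
F_t(w)=t^{-m}F(t,tw),\qquad S_t=\{(w,z)\in\OO^{n-1}\times K^s\mid(t,tw,t^mz)\in S\}.
\]
Then $F_t$ is a selection of $S_t$. The map $w\mapsto(t,tw)$ is affine and sends a ball of radius $r$ into a ball of radius $r\abs t$, so \eqref{eq:flat} gives $\norm{F_t}\le\kappa_1$. In the smooth case, $F_t$ is $C^m$ and $\norm{F_t}\to0$ as $t\to0$.

\medskip\noindent\textbf{Step 1: some constant.}
Apply the hypothesis to the family of all $S_t$, obtaining a family $\cG'$ and a constant $c'$. Consider the members of $\cG'$ that are selections of $S_t$, and are $C^m$ in the smooth case. By (D1), choose among them an $H_t$ that minimizes $\max\{\norm{H_t},\min\{\abs t,1\}\}$, and put $H_t=0$ for parameters where there is none. The function $H$ depends definably on $S$. For our $S$, each $H_t$ is a selection of $S_t$ with $\norm{H_t}\le c'\kappa_1$, and in the smooth case $\norm{H_t}\to0$ as $t\to0$. Thus $\widehat H$ is a selection of $S$ on $V$. By Lemma \ref{lem:smooth}, it is admissible on all but boundedly many $B$.

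For $\eta\in K^\times$, put $H^\eta_t=\eta^{-1}H_t$ if $\norm{H_t}\le\abs\eta$, and $H_t^\eta=0$ otherwise. Apply Lemma \ref{lem:cone} to the family of all $H^\eta$. It gives a constant $c''$, independent of $S$ and $\eta$, such that $\sigma_B(\widehat{H^\eta})\le c''$ for all but boundedly many $B$. Taking $\abs\eta=c'\kappa_1$, we see that the candidate $\widehat H$ satisfies (i) with the constant $c'c''\kappa_1$. Taking $\abs\eta=\varepsilon/c''$, we see that it satisfies (ii). This completes the proof if $m\ne1$.

\medskip\noindent\textbf{Step 2: constant $1$ for $m=1$.}
We add further candidates. For balls $W\subset\OO^{n-1}$ and $Y\subset\OO^s$ of arbitrary radii (with $W=\OO^0$ if $n=1$), put
\[
S_t^{W,Y}=\{(w,z)\in\OO^{n-1}\times Y\mid(w,z)\in S_t\text{ if }w\in W\}.
\]
By the hypothesis and (D1), there is a definable family of functions $H^{W,Y}$ with the following property. If $S_t^{W,Y}$ has a $1$-Lipschitz selection, which is $C^1$ in the smooth case, then $H^{W,Y}_t$ is such a selection. Otherwise $H_t^{W,Y}=0$. Lemma \ref{lem:cone} gives a single $\delta=q^{-j}$ for this whole family. From now on we use only the finitely many $W$ and $Y$ of radius $\delta$, with fixed parameters. Discard the boundedly many annuli that are exceptional for one of these $H^{W,Y}$ in Lemma \ref{lem:cone} or, in the smooth case, in Lemma \ref{lem:smooth}.

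Let $B\subset V$ be adjacent to $0$ and lie above a remaining annulus. It is a finite disjoint union of balls
\[
B'=\{(t,tw)\mid\abs{t-t_0}\le\delta\abs{t_0},\ w\in W\}
\]
of radius $\delta\abs{t_0}$. Since $F$ is $1$-Lipschitz and $F(0)=0$, the values $F_t(w)$ for $(t,tw)\in B'$ lie in one ball $Y\subset\OO^s$ of radius $\delta$. For each such $t$, the function that equals $F_t$ on $W$ and a constant of $Y$ elsewhere is a $1$-Lipschitz selection of $S_t^{W,Y}$, and it is $C^1$ in the smooth case. It follows that $\widehat{H^{W,Y}}$ is admissible on $B'$ and differs there from $F$ by at most $\delta\abs{t_0}=r(B')$. It is $1$-Lipschitz on $B'$ by Lemma \ref{lem:cone}. Hence
\begin{equation}\label{eq:small}
\sigma_{B'}\bigl(\widehat{H^{W,Y}}-F\bigr)\le1.
\end{equation}

Within $B$, the ball $B'$ is determined by the pair $(\ac_j(t),W)$. For each of the finitely many maps $\chi$ that assign a ball $Y$ to every such pair, we add the candidate
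\[
\Phi_\chi(t,tw)=t\,H^{W,\,\chi(\ac_j(t),W)}(t,w)\qquad(w\in W).
\]
For a suitable $\chi$, depending on $B$, the function $\Phi_\chi$ agrees on each $B'$ with the function in \eqref{eq:small}. It is then admissible on $B$, and $[\Phi_\chi-F]_B\le1$ by Lemma \ref{lem:glue}. As $\abs{\Phi_\chi}\le r(B^+)$ on $B$, we get $\sigma_B(\Phi_\chi)\le1$. This is (i) with $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
By Remark \ref{rem:cases}, let $\lambda=1$. By induction on $n$ and Remark \ref{rem:local}, Proposition \ref{prop:center} applies. Let $F$ be a selection of $S\in\cS$ with $[F]\le1$. For each $x\in K^n$, choose $G_x$ as in the proposition, and let $\cV_x$ be the set of balls that satisfy \eqref{eq:valid}. Take $Z$ and $\cP$ from Lemma \ref{lem:cover}. Let $B_1,\dots,B_k$ be the exceptions in part 2 of that lemma, and choose $x_i$ with $B_i\in\cV_{x_i}$. Define
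\[
G(y)=\begin{cases}G_{x_i}(y)&\text{if }y\in B_i,\\ G_{z(y)}(y)&\text{if }y\notin B_1\cup\dots\cup B_k.\end{cases}
\]
This definition involves at most $2^N$ points, $(N+1)2^N$ balls and $(N+2)2^N$ members of $\cG_0$. So all functions obtained in this way lie in one definable family $\cG$.

On each $B\in\cP$, the function $G$ is a selection of $S$ with $\sigma_B(G-F)\le c$. A point $y$ outside all these balls lies in $Z$. Near such a point $G=G_y$, and $G(y)=F(y)$. Hence $G$ is a selection of $S$, and it is $C^m$ in the smooth case. Lemma \ref{lem:glue} gives $[G-F]\le c$, so $[G]\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given a definable family of problems, it suffices to find one definable family of functions that contains a solution of each solvable problem. Solvability is then a first-order condition on the parameter, and (D1) chooses the solutions definably.

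\medskip\noindent\textbf{Lipschitz selections.}
A $\lambda$-Lipschitz function $F$ on a nonempty set $X$ has a $\lambda$-Lipschitz extension to $K^n$, not necessarily definable. Indeed, extend $F$ to $\overline X$ by continuity, fix a point $x_B\in B\cap\overline X$ for each ball $B$ meeting $\overline X$, and send $y\notin\overline X$ to $F(x_B)$, where $B$ is the smallest such ball containing $y$. Now apply Theorem \ref{thm:uniform}, with $m=1$, to the sets $S\cup((K^n\setminus X)\times K^s)$.

\medskip\noindent\textbf{$C^m$ selections on $X=K^n$.}
Let $F$ be a $C^m$ selection, for which $[F]$ may now be infinite. Define $F_t$ and $S_t$ as in the proof of Proposition \ref{prop:center}. Each $F_t$ is $C^m$, so $\norm{F_t}<\infty$. By the local form of Theorem \ref{thm:uniform} and (D1), there are $C^m$ selections $H_t$ of $S_t$ that depend definably on $S$ and $t$. By Lemma \ref{lem:smooth}, $\widehat H$ is a $C^m$ selection of $S$ on $V\setminus B(0,r)$ for large $r$. Doing the same for the other coordinates, we obtain a $C^m$ selection on $K^n\setminus B(0,r)$ for some $r$.

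The function that equals $F$ on $B(0,r)$ and zero elsewhere is a $C^m$ selection of $S\cup((K^n\setminus B(0,r))\times K^s)$ with finite seminorm. Theorem \ref{thm:uniform}, with $r$ as an extra parameter, supplies the selection on $B(0,r)$.

\medskip\noindent\textbf{$C^m$ selections on an open set $X\ne K^n$.}
Put $\varphi_0(x)=\varpi^{k(m+1)}$ if $x$ has distance $q^{-k}$ from $K^n\setminus X$, and $\varphi_0=0$ outside $X$. On any ball $B$, this function is constant or bounded by $r(B)^{m+1}$, so it is $C^m$. By the previous case, there is a definable $C^m$ function $\varphi:K^n\to K$ with zero set $K^n\setminus X$. Put
\[
S'=\{(x,u,z)\in K^{n+1}\times K^s\mid(x,z)\in S\text{ if }u\varphi(x)=1\}.
\]
Let $F$ be a $C^m$ selection of $S$ on $X$. The function that equals $F(x)$ on the clopen set $\{\abs{u\varphi(x)-1}<1\}$ and zero elsewhere is a $C^m$ selection of $S'$. So $S'$ has a definable $C^m$ selection $G'$, and $x\mapsto G'(x,1/\varphi(x))$ is as required. Both steps are uniform in families.
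\end{proof}

\begin{remark}\label{rem:loss}
For $m=2$, the constant in Theorem \ref{thm:uniform} must depend on the family, even if $n=s=1$. Let $F(t)=\varpi^{-\ord t}t^3$ and $F(0)=0$. Then $[F]\le1$, as one checks separately on balls that do and do not contain $0$. For $j\ge2$, the set
\[
S_j=\{(t,z)\mid\abs{z-F(t)}\le q^{-j}\abs t^2\}
\]
is definable, by means of $\ac_j$. Let $G(t)=t^2h(t)$ be a definable selection of $S_j$. By Lemma \ref{lem:bounded}, $\abs{th'(t)}<1$ for some $t=\varpi^k$. For $u=t(1+\varpi^{j-1})$ we have $\abs{h(u)-h(t)}=q^{1-j}$, so
\[
G(u)-G(t)-G'(t)(u-t)=u^2\bigl(h(u)-h(t)\bigr)+h(t)(u-t)^2-t^2h'(t)(u-t)
\]
has norm $q^{1-j}\abs t^2=q^{j-1}\abs{u-t}^2$. By Lemma \ref{lem:jets}, $[G]\ge q^{j-1}/\kappa$.
\end{remark}

\section{Consequences}

The first consequence is a special case of Theorem \ref{thm:main}.

\begin{corollary}[Extensions and linear equations]
Let $X\subset K^n$ be definable. If a definable function $X\to K^s$ has a $C^m$ extension to $K^n$, then it has a definable one. If $A$ and $b$ are definable and the system $A(x)F(x)=b(x)$, for $x\in X$, has a $C^m$ solution $F:K^n\to K^s$, then it has a definable one.
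\end{corollary}

The next one is an analogue of Artin's approximation theorem for finite differentiability.

\begin{corollary}[Approximation]\label{cor:approx}
Let $F$ be a $C^m$ selection of a definable set $S\subset\OO^n\times K^s$. For every $\varepsilon$, there is a definable $C^m$ selection $G$ of $S$ with $\norm{G-F}\le\varepsilon$.
\end{corollary}

\begin{proof}
Let $c$ be the constant of the local form of Theorem \ref{thm:uniform} for the family of all sets
\[
\{(w,z)\in\OO^n\times K^s\mid(x+\rho w,\ P(x+\rho w)+\rho^mz)\in S\},
\]
where $x\in\OO^n$, $\rho\in\OO\setminus\{0\}$ and $\deg P\le m$. By Lemma \ref{lem:jets}, we can fix $\rho$ so small that $w\mapsto\rho^{-m}(F-J_x)(x+\rho w)$ has norm at most $\varepsilon/c$ for every $x$. On each of the finitely many balls $B\subset\OO^n$ of radius $\abs\rho$, we obtain a definable $C^m$ selection $G$ of $S$ with $[G-F]_B\le\varepsilon$ and $\sup_B\abs{G-F}\le\varepsilon\abs\rho^m$. Now apply Lemma \ref{lem:glue}.
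\end{proof}

Following \cite{Hal}, a \emph{risometry} of $\OO^n$ is a bijection $\varphi$ of $\OO^n$ such that $\varphi-\id$ is $q^{-1}$-Lipschitz.

\begin{corollary}[Equivalence]
Let $f,g:\OO^n\to K^s$ be definable, and let $m\ge1$. If $f=g\circ\varphi$ for some $C^m$ diffeomorphism $\varphi$ of $\OO^n$, then $\varphi$ can be taken definable. The same holds for risometries.
\end{corollary}

\begin{proof}
If $u:\OO^n\to\OO^n$ is $q^{-1}$-Lipschitz, then $\id+u$ is a bijection of $\OO^n$ by the contraction principle. For risometries, it therefore suffices to apply Theorem \ref{thm:main} to $\{(x,z)\in\OO^{2n}\mid g(x+z)=f(x)\}$.

For diffeomorphisms, Corollary \ref{cor:approx} gives a definable $C^m$ map $\psi:\OO^n\to\OO^n$ with $g\circ\psi=f$ and $\norm{\psi-\varphi}\le\varepsilon$. By Lemma \ref{lem:jets}, $\psi-\varphi$ is $\kappa\varepsilon$-Lipschitz and $\varphi^{-1}$ is Lipschitz. So $\psi\circ\varphi^{-1}$ is a risometry if $\varepsilon$ is small. Then $\psi$ is bijective with invertible derivative, and it is a $C^m$ diffeomorphism by the inverse function theorem (see \cite{Gl2}).
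\end{proof}

Taking characteristic functions gives the same result for definable sets.

A set $S\subset\OO^n\times\OO^s$ also defines an infinite game. Fix representatives of the residue field. In round $k=0,1,2,\dots$, the first player chooses the $k$-th $\varpi$-adic digit of a point $x\in\OO^n$, and then the second player chooses the $k$-th digit of a point $y\in\OO^s$. The second player wins if $(x,y)\in S$. The following is a $p$-adic counterpart of the theorem of B\"uchi and Landweber on games given by finite automata (see \cite{BL}).

\begin{corollary}[Games]
If $S\subset\OO^n\times\OO^s$ is definable, then one of the players has a definable winning strategy. That is, exactly one of the following exists:
\begin{enumerate}
\item a definable $1$-Lipschitz map $f:\OO^n\to\OO^s$ with $(x,f(x))\in S$ for all $x$;
\item a definable $q^{-1}$-Lipschitz map $g:\OO^s\to\OO^n$ with $(g(y),y)\notin S$ for all $y$.
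\end{enumerate}
\end{corollary}

\begin{proof}
Without the word ``definable'', such maps correspond to winning strategies of the second and the first player, respectively. Definable sets are Borel by quantifier elimination, so one of the maps exists by Borel determinacy (see \cite{Mar}). By Theorem \ref{thm:main}, it can be taken definable. They cannot both exist, because $g\circ f$ would have a fixed point.
\end{proof}

\begin{corollary}[Decidability]
There is an algorithm that, given $m$ and parameter-free ring formulas for $S\subset\Qp^n\times\Qp^s$ and an open set $X\subset\Qp^n$, decides whether $S$ has a $C^m$ selection on $X$. The same holds for $\lambda$-Lipschitz selections, with $\lambda\in p^\Z$ and $X$ not necessarily open.
\end{corollary}

\begin{proof}
The theory of $\Qp$ is decidable (see \cite{AK}) and has parameter-free Skolem functions (see \cite{vdD}). In the proof of Theorem \ref{thm:main}, the family of possible solutions is built in finitely many steps. Each step is an explicit first-order definition, a choice of a Skolem function, or a choice of the constants of Lemma \ref{lem:cone} or \ref{lem:smooth} for a family that is already constructed. Whether a proposed formula or tuple of constants has the required property is expressed by a sentence, so a correct one can be found by search. Hence a formula for the family can be computed. It remains to decide the sentence saying that some member of the family is a solution.
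\end{proof}

Over $\R$, this fails already for $m=0$. Whether a loop in a finite polyhedron extends continuously to a disc is a selection problem, and it contains the word problem for groups.

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:uniform} use only (D1), (D2) and Theorem \ref{thm:prep}. They therefore hold in every $1$-h-minimal expansion of $K$ with definable Skolem functions. Finiteness of the residue field is used throughout, and we do not know what remains true over fields such as $\mathbb{C}((t))$. We also do not know whether the loss in Remark \ref{rem:loss} can occur for pure extension problems.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} M.~Aschenbrenner and A.~Fischer, Definable versions of theorems by Kirszbraun and Helly, \emph{Proc. Lond. Math. Soc.} 102 (2011).

\bibitem{AT} M.~Aschenbrenner and A.~Thamrongthanyalak, Whitney's extension problem in o-minimal structures, \emph{Rev. Mat. Iberoam.} 35 (2019).

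\bibitem{AK} J.~Ax and S.~Kochen, Diophantine problems over local fields II, \emph{Amer. J. Math.} 87 (1965).

\bibitem{BC} E.~Bierstone and J.-B.~Campesato, $\mathcal C^m$ solutions of semialgebraic equations on curves, arXiv:2610.07210.

\bibitem{BCM} E.~Bierstone, J.-B.~Campesato and P.~D.~Milman, $\mathcal C^m$ solutions of semialgebraic or definable equations, \emph{Adv. Math.} 385 (2021).

\bibitem{BL} J.~R.~B\"uchi and L.~H.~Landweber, Solving sequential conditions by finite-state strategies, \emph{Trans. Amer. Math. Soc.} 138 (1969).

\bibitem{CH} R.~Cluckers and I.~Halupczok, Approximations and Lipschitz continuity in $p$-adic semi-algebraic and subanalytic geometry, \emph{Selecta Math.} 18 (2012).

\bibitem{CHR} R.~Cluckers, I.~Halupczok and S.~Rideau-Kikuchi, Hensel minimality I, \emph{Forum Math. Pi} 10 (2022), e11.

\bibitem{CHRV} R.~Cluckers, I.~Halupczok, S.~Rideau-Kikuchi and F.~Vermeulen, Hensel minimality II: Mixed characteristic and a diophantine application, \emph{Forum Math. Sigma} 11 (2023), e89.

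\bibitem{CM} R.~Cluckers and F.~Martin, A definable $p$-adic analogue of Kirszbraun's theorem on extensions of Lipschitz maps, \emph{J. Inst. Math. Jussieu} 17 (2018).

\bibitem{DvdD} J.~Denef and L.~van den Dries, $p$-adic and real subanalytic sets, \emph{Ann. of Math.} 128 (1988).

\bibitem{vdD} L.~van den Dries, Algebraic theories with definable Skolem functions, \emph{J. Symbolic Logic} 49 (1984).

\bibitem{FK} C.~Fefferman and J.~Koll\'ar, Continuous solutions of linear equations, in \emph{From Fourier analysis and number theory to Radon transforms and geometry}, Springer, 2013.

\bibitem{FL} C.~Fefferman and G.~K.~Luli, $C^m$ semialgebraic sections over the plane, \emph{J. Math. Soc. Japan} 74 (2022).

\bibitem{Gl2} H.~Gl\"ockner, Implicit functions from topological vector spaces to Banach spaces, \emph{Israel J. Math.} 155 (2006).

\bibitem{Gl1} H.~Gl\"ockner, Comparison of some notions of $C^k$-maps in multi-variable non-archimedian analysis, \emph{Bull. Belg. Math. Soc. Simon Stevin} 14 (2007).

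\bibitem{Hal} I.~Halupczok, Non-Archimedean Whitney stratifications, \emph{Proc. Lond. Math. Soc.} 109 (2014).

\bibitem{Kir} M.~D.~Kirszbraun, \"Uber die zusammenziehende und Lipschitzsche Transformationen, \emph{Fund. Math.} 22 (1934).

\bibitem{Kui} T.~Kuijpers, Lipschitz extensions of definable $p$-adic functions, \emph{Math. Log. Q.} 61 (2015).

\bibitem{Mar} D.~A.~Martin, Borel determinacy, \emph{Ann. of Math.} 102 (1975).

\bibitem{Now} K.~J.~Nowak, Extension of Lipschitz maps definable in Hensel minimal structures, arXiv:2204.05900.

\bibitem{PR} A.~Parusi\'nski and A.~Rainer, Definable Lipschitz selections for affine-set valued maps, arXiv:2306.09155.

\bibitem{PW} J.~Pila and A.~J.~Wilkie, The rational points of a definable set, \emph{Duke Math. J.} 133 (2006).

\bibitem{Sch} W.~H.~Schikhof, \emph{Ultrametric calculus}, Cambridge University Press, 1984.

\bibitem{Tha} A.~Thamrongthanyalak, On $p$-adic semi-algebraic continuous selections, \emph{Math. Log. Q.} 66 (2020).

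\end{thebibliography}
\end{document}
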